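# Affine M-Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a direction transverse to a stack of M5 branes is a circle, the M-strings are labelled by the nodes of an affine Dynkin diagram and become constituents of little strings. We compute their elliptic genera in types $D$ and $E$, for all charges and generic $m,\epsilon_1,\epsilon_2$. The answer is a linear recursion whose coefficients are $A$-type domain wall amplitudes. Up to a neutral factor, it is the only solution of the usual constraints from anomalies and BPS counting. We also derive the structure predicted by T-duality. Expanded in Kaluza-Klein momentum, the same partition function has Weyl invariant Jacobi forms for a second modular group as its coefficients. The first of these is the elliptic genus of the one-instanton moduli space. The formulas extend to non-simply-laced diagrams.

## 1 Introduction

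The elliptic genera of the strings of the $A$-type $(2,0)$ theory were computed by Haghighat, Iqbal, Kozçaz, Lockhart and Vafa [1]. Each M5 brane acts as a domain wall between two stacks of M2 branes, and the partition function is a chain of domain wall amplitudes. Closing the chain into a circle gives the $(2,0)$ little string theory. T-duality relates this to $(1,1)$ Yang-Mills theory, so the same function should generate the elliptic genera of instanton moduli spaces. In type $A$ this can be seen from the toric geometry [2] and was tested in [3].

A domain wall has two sides, so this construction does not cover a trivalent node. The extension to types $D$ and $E$ was raised in [1]. Quiver descriptions exist at a special value of the mass [4]. At generic mass, Duan and Nahmgoong [5] bootstrapped the elliptic genera for finite diagrams charge by charge, using a conjectural vanishing bound. Twisted compactifications were treated similarly in [6], where it is also noted that the elliptic blowup equations are too few to give a recursion. For little strings outside type $A$, T-duality has been tested at low orders [7] or used as an input to the bootstrap [8].

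In this paper we give a recursion in theta functions for all charges of every untwisted affine diagram. In types $ADE$ we show that it solves the bootstrap constraints and that nothing else does. We then show, to all orders, that the resulting series has the second modular symmetry required by T-duality. Deleting the affine node gives the strings of the $(2,0)$ conformal theories.

Three limitations should be stated. First, we do not determine the neutral factor, which depends on the tensions only through the total little string tension. Second, we identify the dual coefficients with elliptic genera of instanton moduli spaces for all instanton numbers in type $A$, but only for one instanton in the other types. The higher coefficients there are predictions. Third, in the non-simply-laced cases the physical interpretation rests on the condition of section 3.1 and not on a uniqueness argument.

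Our method starts on the instanton side. We use a residue formula of Zamolodchikov type [9], proved for $U(N)$ in four dimensions by Sysoeva and Bykov [10] and studied in five dimensions at low rank in [11]. We solve its elliptic version for every gauge group using Schubert classes. We then convert the residues into linear relations, one node at a time, in the spirit of the Frenkel–Mukhin algorithm [12]. The main results we import are the theorem of [10], the equality of the two expansions in [1], and a theorem of Kontsevich and Soibelman [13]. Each is stated where it is used.

The paper is arranged as follows. In section 2 we fix notation and state the results. In section 3 we construct the instanton string partition function. In section 4 we expand it in M-strings and derive the recursion and its uniqueness. Section 5 lists open questions. Three technical steps are carried out in appendices A, B and C.

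## 2 M-strings with a Transverse Circle

In this section we describe the charges, recall the domain walls, and write down the answer.

### 2.1 Charges and parameters

Let $\mathfrak g$ be a simple Lie algebra with roots $\Delta$, Weyl group $W$, highest root $\vartheta$ and dual Coxeter number $h^\vee$. Long roots have $(\alpha,\alpha)=2$, and $n_\alpha=2/(\alpha,\alpha)$. The affine simple roots are $\alpha_0=\delta-\vartheta,\alpha_1,\alpha_2,\dots$. We write $n_i=n_{\alpha_i}$ and $n=\max n_i$.

A configuration of $N_i$ strings of type $i$ has charge $\beta=\sum N_i\alpha_i$, height $\sum N_i$ and fugacity $Q^\beta=\prod Q_i^{N_i}$. We call $\beta$ neutral if it is a multiple of $\delta$, and charged otherwise.

In types $ADE$ all $n_i=1$. The other types correspond to $(1,1)$ theories with non-simply-laced gauge group [14]. At $Q_0=0$ they correspond to $(2,0)$ theories with an outer automorphism twist [6]. We take the discrete theta angle to be zero.

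Write $e(x)=e^{2\pi ix}$, $[x]=e(x/2)-e(-x/2)$, and

$$\epsilon_\pm=\tfrac12(\epsilon_1\pm\epsilon_2),\quad \mu=m-\epsilon_+,\quad t_{1,2}=e(\epsilon_{1,2}),\quad y=e(\mu),\quad q=e(\tau),\quad p=e(\rho)=Q^\delta .$$

Here $q$ counts momentum and $p$ counts complete little strings. We normalize the odd theta function as

$$\theta(x;\tau)=[x]\prod_{k\ge1}\frac{(1-q^ke(x))(1-q^ke(-x))}{(1-q^k)^2}.$$

A Jacobi form of weight zero and index $\mathbf i$, a quadratic form in the elliptic variables, is multiplied by $e\big(c\,\mathbf i/(c\tau+d)\big)$ under a modular transformation. A factor $\theta(x;k\tau)$ contributes $x^2/2k$ to the index. We write PE and PL for the plethystic exponential and logarithm.

### 2.2 Domain walls

For a box $s=(k,l)$ of a Young diagram $\nu$ put $\phi_s=(k-\frac12)\epsilon_1+(l-\frac12)\epsilon_2$. Define

$$V_\nu=\sum_{s\in\nu}t_1^{k-1}t_2^{l-1},\qquad I_\nu=1-(1-t_1)(1-t_2)V_\nu,\qquad E_{\kappa\nu}=\frac{1-I_\kappa^*I_\nu}{(1-t_1)(1-t_2)},$$

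where $*$ inverts all weights. Let $\Theta[\sum c_xe(x)]=\prod\theta(x;\tau)^{c_x}$ and $u=e(m+\epsilon_+)$. In this notation the $A_{N-1}$ partition function of [1] is

$$\sum_{\nu_1,\dots,\nu_{N-1}}\ \prod_{a=1}^{N-1}\frac{Q_a^{|\nu_a|}}{\Theta[E_{\nu_a\nu_a}]}\ \prod_{a=0}^{N-1}\Theta[uE_{\nu_a\nu_{a+1}}],\qquad \nu_0=\nu_N=\emptyset. \tag{2.1}$$

We need the sum over one interval with a fixed diagram $\kappa$ next to it. With $Y_\kappa(x)=\Theta[e(x)I_\kappa]$ it is

$$B^\kappa(Q)=\sum_\nu Q^{|\nu|}w_\nu^\kappa,\qquad w^\kappa_\nu=\frac{\prod_{s\in\nu}\theta(m+\phi_s)\,Y_\kappa(m-\phi_s)}{\Theta[E_{\nu\nu}]}. \tag{2.2}$$

When $\kappa$ is a column of $\ell$ boxes along $\epsilon_2$, the coefficient of $Q^j$ is

$$b_{j,\ell}(\tau)=\sum_{|\nu|=j}\prod_{s\in\nu}\frac{\theta(m+\phi_s)\,\theta(m-\phi_s+\epsilon_1)\,\theta(m-\phi_s+\ell\epsilon_2)}{\theta(m-\phi_s+\epsilon_1+\ell\epsilon_2)\,\theta((a_s+1)\epsilon_1-l_s\epsilon_2)\,\theta((l_s+1)\epsilon_2-a_s\epsilon_1)}. \tag{2.3}$$

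Here $a_s$ and $l_s$ count the boxes beyond $s$ in the $\epsilon_1$ and $\epsilon_2$ directions. In particular

$$Z_1\equiv b_{1,0}=\frac{\theta(m+\epsilon_+)\theta(m-\epsilon_+)}{\theta(\epsilon_1)\theta(\epsilon_2)},\qquad S\equiv b_{1,1}=\frac{\theta(m+\epsilon_-)\theta(m-\epsilon_-)}{\theta(\epsilon_1)\theta(\epsilon_2)} .$$

A tilde denotes the substitution $\epsilon_2\to-\epsilon_2$ at fixed $m$. The function $z=Z_1|_{q=0}$ satisfies $z+\tilde z=-1$.

### 2.3 The partition function

Let $Z=\sum_\beta Z_\beta Q^\beta$. We divide out the neutral part, so that $Z_0=1$ and $Z_{k\delta}=0$ for $k>0$.

A positive combination of the numbers $\langle\beta,\alpha_i^\vee\rangle$ vanishes, and they all vanish only for neutral $\beta$. Every charged $\beta$ therefore has a node with $\langle\beta,\alpha_i^\vee\rangle\ge1$. Choose one and set

$$\boxed{\;Z_\beta=-\sum_{j=1}^{N_i}\tilde b_{j,\ell}(n_i\tau)\,Z_{\beta-j\alpha_i},\qquad \ell=\langle\beta,\alpha_i^\vee\rangle-1.\;} \tag{2.4}$$

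We will establish three statements.

**(I)** The result does not depend on the choices of node. It is a meromorphic Jacobi form for $\Gamma_0(n)$ of weight zero and index

$$\mathbf i_\beta=\tfrac12(\beta,\beta)\,\epsilon_1\epsilon_2+(m^2-\epsilon_+^2)\sum_i\frac{N_i}{n_i}. \tag{2.5}$$

It becomes holomorphic on multiplication by $\prod_i\prod_{k=1}^{N_i}\theta(k\epsilon_1;n_i\tau)\,\theta(k\epsilon_2;n_i\tau)$.

**(II)** $Z$ has the BPS form. That is, for charged $\beta$ the coefficient of $q^dQ^\beta$ in $(1-t_1)(1-t_2)\,\mathrm{PL}[Z]$ is a Laurent polynomial in $y,t_1,t_2$ with integer coefficients. In types $ADE$, $Z$ is the only normalized series that has the BPS form, has the modular properties and poles in (I), and takes the values $Z_1$ and $Z_1S$ for one string and for two adjacent strings.

**(III)** Put $Q_i=e(\alpha_i(a))$, with $a$ in the Cartan subalgebra and $\delta(a)=\rho$. Then

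$$Z=\mathcal N\,A\,\Big(1+\sum_{d\ge1}q^dF_d(a;\rho)\Big),\qquad A=\mathrm{PE}\Big[z\sum_{\gamma}Q^\gamma\Big]. \tag{2.6}$$

Here $\gamma$ runs over the positive real affine roots and $\mathcal N$ is independent of $a$. Each $F_d$ is a $W$-invariant elliptic function of $a$. It is a Jacobi form for $SL(2,\mathbb Z)$ acting on $\rho$, of weight zero and index $dh^\vee(m^2-\epsilon_+^2)$. Up to an additive constant, $F_1$ is the elliptic genus of the one-instanton moduli space.

In types $ADE$, (2.5) is the index dictated by the anomaly of the strings, and the conditions in (II) are the standard physical input of the bootstrap [5, 8, 15]. This is the sense in which (2.4) computes the elliptic genera. In (III), $A$ is the contribution of the W-bosons of the dual gauge theory and their Kaluza-Klein modes, and $q$ now counts instanton strings.

## 3 Partition Function of Instanton Strings

In this section we construct $F=\sum_dq^dF_d$, with $F_0=1$, from its poles. We take $1,\rho,m,\epsilon_1,\epsilon_2$ linearly independent over $\mathbb Q$. Let $\Lambda=\mathbb Z+\rho\mathbb Z$, and let $\mathcal X$ be the abelian variety of homomorphisms from the root lattice to $\mathbb C/\Lambda$.

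### 3.1 The wall condition

A wall is a divisor $\alpha(a)=r\epsilon_1+s\epsilon_2$ in $\mathcal X$, with $\alpha\in\Delta$ and $r,s\ge1$. Put

$$x=\alpha(a)-r\epsilon_1-s\epsilon_2,\qquad a'=a-s\epsilon_2\alpha^\vee,\qquad f(w)=\frac{\theta(w+\mu;\rho)}{\theta(w;\rho)}.$$

We require the $F_d$ to be $W$-invariant meromorphic functions on $\mathcal X$ with poles only on walls. At a generic point of each wall we require

$$F(a)=q^{n_\alpha rs}f(-x)\,C(a)\,F(a')+\text{regular}. \tag{3.1}$$

With $\beta_\alpha=\langle\beta,\alpha^\vee\rangle$, the coefficient is

$$C(a)=\prod_{\substack{-r<k\le r,\ -s<l\le s\\ (k,l)\ne(0,0)}}f(k\epsilon_1+l\epsilon_2)\ \prod_{\substack{\beta\in\Delta\setminus\{\alpha\}\\ \beta_\alpha>0}}\ \prod_{\substack{0\le k<r\beta_\alpha\\ 0\le l<s\beta_\alpha}}f(\beta(a)-k\epsilon_1-l\epsilon_2). \tag{3.2}$$

We call these requirements the wall condition.

On the wall, the arguments of $f$ in $f(-x)C$ come in pairs $w,\,2\epsilon_+-w$. In the first product the pairing is $(k,l)\leftrightarrow(1-k,1-l)$. In the second it exchanges $\beta$ with $-s_\alpha\beta$. A pair contributes

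$$f(w)f(2\epsilon_+-w)=\frac{\theta(w-\epsilon_++m;\rho)\,\theta(w-\epsilon_+-m;\rho)}{\theta(w;\rho)\,\theta(w-2\epsilon_+;\rho)}. \tag{3.3}$$

This is elliptic in $w$, so $C$ is well defined. It is also even in $m$ and has index $m^2-\epsilon_+^2$. Since $\sum_{\beta\in\Delta}\beta_\alpha^2=4h^\vee n_\alpha$, there are $h^\vee n_\alpha rs$ pairs.

### 3.2 The $U(N)$ theory

The elliptic genus of the $U(N)$ instanton moduli space is $\sum_{|\vec Y|=d}\prod_{w\in T_{\vec Y}}f(w)$. Here $T_{\vec Y}$ is the set of weights at a fixed point, with symplectic pairs adding to $2\epsilon_+$. Let us show that these functions satisfy the wall condition.

Let $P=\prod_b\prod_\varphi(\varphi-m_b)$, where $\varphi$ runs over the box positions and the $m_b$ are any number of masses. The theorem of [10], equations (3.2)–(3.6) there, says that

$$\sum_{|\vec Y|=d}P(\vec Y)\prod_{w\in T_{\vec Y}}w^{-1}$$

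has only simple poles, located at $\alpha(a)=r\epsilon_1+s\epsilon_2$. The polar part is given by (3.1) with $f(w)$ replaced by $1/w$. On the right-hand side, $P$ is evaluated on the $d-rs$ boxes of a fixed point $\vec Y'$ at $a'$ together with an $r\times s$ rectangle of extra boxes.

Such $P$ span the symmetric polynomials in $d$ variables. The identity is linear in $P$ and involves finitely many of its derivatives at finitely many points. It therefore holds for any symmetric $P$ holomorphic near these points. Since the pole is simple, $P$ may also depend holomorphically on $a$.

By the ADHM construction, $T_{\vec Y}$ is a fixed virtual sum of linear functions of $a$ and the box positions. The function $wf(w)$ is holomorphic and nonzero at all of them, including $w=0$. So we may take $P=\prod_{w\in T}wf(w)$.

On the wall, the enlarged set of boxes at $a$ gives the same character of the universal sheaf as $\vec Y'$ at $a'$. The two virtual sums thus differ only by the perturbative term

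$$\sum_{\beta\in\Delta}\frac{e(\beta(a))-e(\beta(a'))}{(1-t_1^{-1})(1-t_2^{-1})}.$$

The roots $\beta$ and $s_\alpha\beta$ together contribute to the numerator

$$e(\beta(a))\,(1-t_1^{-r\beta_\alpha})(1-t_2^{-s\beta_\alpha}). \tag{3.4}$$

The extra weights are therefore exactly the arguments in $f(-x)C$, which proves (3.1). The argument applies equally at $p=0$.

### 3.3 Arbitrary gauge group

Suppose $F_0,\dots,F_{d-1}$ have been constructed, and set $F_k=0$ for $k<0$. Then (3.1) prescribes the polar part of $F_d$ along the union $D$ of the walls with $n_\alpha rs\le d$. We must show that these prescriptions are compatible where walls meet, and that they come from a function on $\mathcal X$.

#### 3.3.1 Local compatibility

Fix $a_0\in\mathcal X$ and let $\Gamma=\Lambda+\mathbb Z\epsilon_1+\mathbb Z\epsilon_2$. Assume for now that

$$\beta(a_0)+\mu\notin\Gamma\quad\text{for all }\beta\in\Delta. \tag{3.5}$$

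The roots with $\alpha(a_0)\in\Gamma$ form a root system $\Delta'$, with Weyl group $W'$. There are real vectors $\lambda,\eta_0$ such that $\alpha(a_0)\equiv\alpha(\lambda)\epsilon_1+\alpha(\eta_0)\epsilon_2$ modulo $\Lambda$ for all $\alpha\in\Delta'$, with integer coefficients. For $\eta$ in the orbit $W'\eta_0$ put

$$a_\eta=a_0+(\eta-\eta_0)\epsilon_2,\qquad d_\eta=d+(\lambda,\eta-\eta_0).$$

The wall condition relates $F_{d_\eta}$ near $a_\eta$ to the corresponding function for $s_\alpha\eta$. We now absorb the coefficient $C$ into local one-loop factors.

Choose a representative $c$ of each class in $\mathbb C/\Gamma$, with $0$ representing the trivial class. Write $\beta(a_\eta)\equiv c_\beta+k_\beta\epsilon_1+l_{\beta,\eta}\epsilon_2$ modulo $\Lambda$. Note that $c_\beta$ is $W'$-invariant.

Let $\omega$ be the $\Lambda$-component of the sum of the representatives of a class and of its negative. Then $f(w+\omega)=\chi f(w)$ for a constant $\chi$. Put $f_c(w)=\chi^{-1/2}f(c+w)$, using the same square root for both classes and taking $f_0=f$. Define finite products $g_c(k,l;v)$ by $g_c(k,0;v)=g_c(0,l;v)=1$ and

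$$\frac{g_c(k-1,l;v)\,g_c(k,l-1;v)}{g_c(k,l;v)\,g_c(k-1,l-1;v)}=f_c(k\epsilon_1+l\epsilon_2+v). \tag{3.6}$$

For small $\xi$ in the Cartan subalgebra let

$$L_\eta(\xi)=\prod_{\beta\in\Delta}g_{c_\beta}(k_\beta,l_{\beta,\eta};\beta(\xi)),\qquad \psi_\eta(\xi)=L_\eta(\xi)\,F_{d_\eta}(a_\eta+\xi).$$

By (3.5), each $g_c$ that occurs is holomorphic and nonzero at $v=0$, except for a simple zero when $c=0$ and $k,l<0$. So $L_\eta$ vanishes simply on the walls through $a_\eta$, and $\psi_\eta$ is holomorphic whenever $d_\eta<d$.

Take $\alpha\in\Delta'$ with $r=\alpha(\lambda)>0$ and $s=\alpha(\eta)>0$. In $L_{s_\alpha\eta}/L_\eta$, combine the factors of $\beta$ and $s_\alpha\beta$ and let $\alpha(\xi)\to0$. By (3.6) they telescope to a product of $f_{c_\beta}$ over an $r\beta_\alpha\times s\beta_\alpha$ rectangle. The constants $\chi^{-1/2}$ compensate for the choice of representatives in each pair (3.3). The leading term of $L_{s_\alpha\eta}/L_\eta$ is therefore $f(-\alpha(\xi))C$, and (3.1) becomes

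$$\psi_\eta=\psi_{s_\alpha\eta}\quad\text{on }\alpha(\xi)=0. \tag{3.7}$$

If $\alpha(\lambda)=0$ the rectangles are empty, and (3.7) follows from Weyl invariance. If $\alpha(\eta)=0$ it is trivial. The remaining signs are covered by replacing $\alpha$ with $-\alpha$ or $\eta$ with $s_\alpha\eta$.

These are the Goresky–Kottwitz–MacPherson conditions for the flag variety with fixed points $W'\eta_0$ [16]. By induction they hold on the set $J=\{\eta:d_\eta<d\}$. We claim that the $\psi_\eta$ extend from $J$ to the whole orbit.

Order the orbit by $(\lambda',\eta)$, where $\lambda'$ is a small generic perturbation of $\lambda$. Then $J$ is an initial segment. For each $\eta$, the equivariant Schubert class is a polynomial solution of (3.7) on the whole orbit that vanishes at all earlier points. Its value at $\eta$ is the product of the roots $\alpha$, taken up to sign, for which $s_\alpha\eta$ is earlier [16].

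If a solution on $J$ vanishes before $\eta$, then (3.7) makes $\psi_\eta$ divisible by this product. We can then subtract a holomorphic multiple of the Schubert class to make it vanish at $\eta$ too. Proceeding through $J$ writes $\psi$ as a combination of Schubert classes, which proves the claim.

The walls through $a_0$ correspond exactly to the $\alpha$ with $s_\alpha\eta_0\in J$. Thus $\psi_{\eta_0}/L_{\eta_0}$ has the prescribed polar part on all of them.

#### 3.3.2 The global solution

The polar parts define a section of $\mathcal O(D)|_D$ on a dense open subset of $D$. Since $D$ is a hypersurface, this section is regular if it is regular at a general point of each codimension one subvariety of $D$.

Either such a point satisfies (3.5), or the subvariety lies in a divisor $\beta(a)+\mu\in\Gamma$. In the second case $\Delta'=\{\pm\alpha\}$ because $m$ is generic, and then $C(a)F(a')$ is plainly holomorphic. So the section is regular everywhere.

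It is also $W$-invariant. The obstruction to lifting it to an invariant function lies in $H^1(\mathcal X,\mathcal O)^W$. This vanishes, because $H^1(\mathcal X,\mathcal O)$ is the reflection representation. Hence $F_d$ exists and is unique up to an additive constant.

Any two solutions $F$ therefore differ by a factor independent of $a$. In (2.6) we use the one with $F_d(0)=0$ for $d\ge1$.

### 3.4 Modular properties

Under a modular transformation of $\rho$, the coefficient in (3.1) has index $n_\alpha rs\,h^\vee(m^2-\epsilon_+^2)$. This is proportional to the accompanying power of $q$, so its effect is to rescale $q$. By uniqueness, $F_d$ has weight zero and index $dh^\vee(m^2-\epsilon_+^2)$. Lattice shifts of $\mu,\epsilon_1,\epsilon_2$ are treated in the same way.

Uniqueness also shows that $F$ is even in $m$. It is symmetric in $\epsilon_1,\epsilon_2$ as well, since $s_\alpha a'=a-r\epsilon_1\alpha^\vee$ on the wall.

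### 3.5 One instanton

The one-instanton moduli space is $\mathbb C^2$ times the closure of the minimal nilpotent orbit. Blowing up the origin of the orbit closure gives a line bundle over a flag variety whose fixed points are the long roots. The symplectic form has scaling weight one, so the volume form vanishes to order $h^\vee-2$ on the exceptional divisor.

With $v_\alpha=2\epsilon_+-\alpha(a)$, the Borisov–Libgober elliptic genus [17] is therefore

$$f(\epsilon_1)f(\epsilon_2)\sum_{\alpha\ \rm long}\frac{\theta(\mu;\rho)\,\theta(v_\alpha+(h^\vee-1)\mu;\rho)}{\theta((h^\vee-1)\mu;\rho)\,\theta(v_\alpha;\rho)}\,f(\alpha(a))\prod_{\beta_\alpha=1}f(\beta(a)). \tag{3.8}$$

Each term is elliptic in $a$, because $\sum_{\beta_\alpha=1}\beta=(h^\vee-2)\alpha$. Near $a=0$ the sum is an equivariant integral over a compact variety, so the poles along $\beta(a)=0$ cancel. The remaining poles are at $v_\alpha=0$, and they agree with (3.1) for $r=s=1$. Thus (3.8) equals $F_1$ up to a constant.

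## 4 Elliptic Genus of Affine M-strings

We now expand $AF$ in the $Q_i$ and show that its coefficients obey (2.4). The idea is that along each node $AF$ behaves like a rank one theory.

### 4.1 Expansion in string fugacities

Let $A_i$ be $A$ with the root $\alpha_i$ omitted. It is invariant under the reflection $s_i$. So is $F$, where for $i=0$ we use ellipticity. We claim that at $Q_i=t_1^rt_2^s$ the wall condition reads

$$\mathrm{Res}\;(A_iF)(a)\,\frac{dQ_i}{Q_i}=q^{n_irs}R_{rs}\,(A_iF)(a'),\qquad R_{rs}=-\frac{\prod[m+(k-\frac12)\epsilon_1+(l-\frac12)\epsilon_2]}{\prod'[k\epsilon_1+l\epsilon_2]}. \tag{4.1}$$

The products run over $-r<k\le r$ and $-s<l\le s$, and the prime omits $(0,0)$.

To see this, let $h(w)$ be the value of (3.3) at $p=0$. Then $h(2\epsilon_+-w)=h(w)$, and (3.3) equals $\prod_{k\in\mathbb Z}h(w+k\rho)$. Also

$$h(w)=\mathrm{PE}\big[-z(1-t_1^{-1})(1-t_2^{-1})e(w)\big].$$

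By (3.4), $A_i(a')/A_i(a)$ is the product of $h(\gamma(a)-k\epsilon_1-l\epsilon_2)$ over positive real roots $\gamma\ne\alpha_i$ with $\gamma_{\alpha_i}>0$, with $k,l$ as in the second product of (3.2). The involution $\gamma\to-s_i\gamma$ exchanges these roots with the negative ones that have $\gamma_{\alpha_i}>0$. So each factor $h$ in $f(-x)C$ occurs exactly once, except for those belonging to $\alpha_i$ itself. These give $R_{rs}$, which proves (4.1).

Next we show that $F$ can be normalized to be a power series in all the $Q_i$.

Multiplying $F_d$ by the theta functions that define $D$ gives an element of a finite dimensional space of theta series on $\mathcal X$. Its coordinates are the unique solution of linear equations whose entries are, by induction, Laurent series in $p$. Hence $F_d=\sum c_\beta Q^\beta$ with heights bounded below. The terms with fixed powers of all $Q_j$, $j\neq i$, sum to a rational function of $Q_i$ with poles only on walls.

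We use the free constant, a function of $p$, to remove the neutral terms of $F_d$ for $d\ge1$. Assume that the lower $F_k$ are already power series, and suppose $c_\beta\ne0$ for some $\beta$ with a negative entry. Take such a $\beta$ of least height, and a node with $\langle\beta,\alpha_i^\vee\rangle>0$.

Some $N_j$ with $j\ne i$ must be negative, since otherwise this inequality would force $N_i>0$. By (4.1) and $s_i$-invariance, the rational function of $Q_i$ containing $c_\beta$ then has no poles on the walls. It is thus an $s_i$-invariant Laurent polynomial, so $c_{s_i\beta}=c_\beta$. This contradicts minimality.

We use this normalization in the rest of the section.

### 4.2 A bilinear identity in rank one

Put $Q=e(x)$. Let $\mathcal W$ be the space of Laurent series $G$ in $q$ with the following properties. The coefficients are even in $x$, and each is a rational function of $Q$ plus $Q^{1/2}$ times another. Their poles are simple and lie at $x=\pm(r\epsilon_1+s\epsilon_2)$ modulo integers, with

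$$\mathrm{Res}_{x=r\epsilon_1+s\epsilon_2}\,G\,\frac{dQ}{Q}=q^{rs}R_{rs}\,G(r\epsilon_1-s\epsilon_2).$$

This is imposed separately on the parts that are even and odd under $x\to x+1$.

Fix a charge $\beta'$ not involving $\alpha_i$, and let $\ell'=-\langle\beta',\alpha_i^\vee\rangle$. The monomial $Q^{\beta'}Q_i^{\ell'/2}$ is unchanged by $s_i$ and by $a\to a'$. So (4.1) says that, with $q$ replaced by $q^{n_i}$ in the residue condition,

$$Q_i^{-\ell'/2}\sum_k(AF)_{\beta'+k\alpha_i}Q_i^k\ \in\ \mathrm{PE}[zQ_i]\,\mathcal W. \tag{4.2}$$

Now observe that $[r\epsilon_1+s\epsilon_2]R_{rs}$ changes sign under $\epsilon_2\to-\epsilon_2$. The numerator is invariant, and so is the part of the denominator with $|l|<s$. The remaining $2r-1$ factors, with $l=s$ and $|k|<r$, give the sign.

Take $G\in\mathcal W$ and $G'\in\widetilde{\mathcal W}$ of opposite parity under $x\to x+1$. The form $[x]\,GG'\,dQ/Q$ is rational in $Q$ at each order in $q$. Its residues at $x=r\epsilon_1+s\epsilon_2$ and $x=r\epsilon_1-s\epsilon_2$ cancel, by the sign just found. A similar cancellation is used for compact toric surfaces in [18].

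The form is invariant under $x\to-x$. So all residues away from $Q=0,\infty$ cancel, and the residues at $0$ and $\infty$ are equal. Both therefore vanish. Since $\mathrm{PE}[zQ]\,\mathrm{PE}[\tilde zQ]=1-Q$, we obtain

$$\text{constant term of }\ Q^{-1/2}\,\big(\mathrm{PE}[zQ]\,G\big)\big(\mathrm{PE}[\tilde zQ]\,G'\big)=0. \tag{4.3}$$

### 4.3 Derivation of the recursion

To use (4.3) we need explicit elements of $\mathcal W$. These come from three M5 branes.

The two choices of preferred direction in [1] give the following identity. The series (2.1) equals $\mathrm{PE}[z\sum_{\alpha>0}Q^\alpha]$ times the $U(N)$ instanton sum of section 3.2 at $p=0$, divided by the value of that sum at $Q_a=0$. The underlying operator identity is proved in [19].

Take $N=3$. By section 3.2, (4.2) applies to (2.1). The coefficient of $Q_2^\ell$ gives

$$Q^{-\ell/2}\sum_{|\kappa|=\ell}w^\emptyset_\kappa\,B^\kappa(Q)\in\mathrm{PE}[zQ]\,\mathcal W .$$

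In appendix A we show that the series $Q^{-|\kappa|/2}B^\kappa$ with $|\kappa|=\ell$ are all equal modulo the span of those with $|\kappa|=\ell-2$. Since $\sum_{|\kappa|=\ell}w_\kappa^\emptyset=b_{\ell,0}\ne0$, induction on $\ell$ puts each of them in $\mathrm{PE}[zQ]\,\mathcal W$. In particular

$$Q^{-\ell/2}\sum_jb_{j,\ell}\,Q^j\in\mathrm{PE}[zQ]\,\mathcal W. \tag{4.4}$$

Let $\beta=\beta'+N_i\alpha_i$ with $\ell=\langle\beta,\alpha_i^\vee\rangle-1\ge0$. Then $\ell+\ell'+1=2N_i$. Pairing (4.2) with the tilde of (4.4) in (4.3) gives

$$\sum_{j=0}^{N_i}\tilde b_{j,\ell}(n_i\tau)\,(AF)_{\beta-j\alpha_i}=0. \tag{4.5}$$

This holds for every node with $\langle\beta,\alpha_i^\vee\rangle\geq1$. It is preserved when $AF$ is multiplied by a series in $p$.

Dividing $AF$ by its neutral part therefore gives a series that satisfies (2.4) for all choices of node at once. This proves that the recursion is consistent. Together with section 3 it proves (III).

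### 4.4 Modular properties and uniqueness

We have $w_\nu^\kappa=\Theta[U]$, where

$$U=uV_\nu+\frac{uV_\nu^*I_\kappa}{t_1t_2}-E_{\nu\nu},\qquad E_{\nu\nu}=V_\nu+\frac{V_\nu^*}{t_1t_2}-(1-t_1^{-1})(1-t_2^{-1})V_\nu^*V_\nu. \tag{4.6}$$

For $|\nu|=j$ and $|\kappa|=\ell$ this character has rank zero and determinant $u^{2j}$. Half the sum of its squared weights is $j(m^2-\epsilon_+^2)+j(j-\ell)\epsilon_1\epsilon_2$. Hence $\tilde b_{j,\ell}(n_i\tau)$ is a Jacobi form for $\Gamma_0(n_i)$ of weight zero and index

$$\frac{j(m^2-\epsilon_+^2)+j(\ell+1-j)\epsilon_1\epsilon_2}{n_i}=\mathbf i_\beta-\mathbf i_{\beta-j\alpha_i}.$$

This gives (2.5). The poles are determined in appendix B, and the BPS form is derived in appendix C.

For uniqueness we use the fact that a negative index excludes holomorphic solutions, as in the bootstrap of [15]. Let $\mathfrak g$ be simply laced. Suppose two series with the properties in (II) first differ at the charge $\beta$, of height $K$. Since $\beta$ is charged, $M=(\beta,\beta)/2\ge1$.

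The difference of the coefficients equals the difference of their plethystic logarithms at $\beta$. After multiplication by $\theta(\epsilon_1)\theta(\epsilon_2)$ its $q$-coefficients have no poles, so by appendix B it is holomorphic. Its index is

$$Km^2+(M+1-K)\,\epsilon_+^2+(1-M)\,\epsilon_-^2 .$$

A nonzero holomorphic Jacobi form has non-negative index. This forces $M=1$ and $K\le2$, which leaves only one string or two adjacent strings. These values are prescribed, so the two series agree.

### 4.5 Examples

For affine $D_4$, list the central node first. A single string on each of $v$ outer nodes gives $Z_1^v$. Adding one central string gives $Z_1S^v$. The recursion at the central node then yields

$$Z_{(2;1,1,1,0)}=Z_1S^4-\tilde b_{2,0}\,Z_1^3,\qquad Z_{(3;1,1,1,1)}=-\tilde b_{2,1}\,Z_1S^4-\tilde b_{3,1}\,Z_1^4 .$$

The first charge is the highest root of $D_4$. At $q=0$ the formula becomes $z(z+1)^4-z^3\Lambda^2(z+1)$, where $\Lambda^2$ is the exterior square. Setting $z=1$ formally gives 15. This is the number of ways to write the highest root as a sum of positive roots, as (2.6) requires.

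For $G_2$, with long and short simple roots $\alpha_L$ and $\alpha_S$, the analogous formula is

$$Z_{\alpha_L+2\alpha_S}=Z_1(3\tau)\,S(3\tau)\,S(\tau)-\tilde b_{2,0}(3\tau)\,Z_1(\tau).$$

Compared with the $D_4$ expression at modulus $3\tau$, the three outer strings have been replaced by one string three times as long. This is what one expects from a triality twist.

## 5 Directions for Future Research

We have seen that the domain walls of the $A$-type theory determine the M-strings of every untwisted affine diagram, and that the result has the two modular symmetries predicted by T-duality.

The neutral factor remains to be understood. It is invisible to both (2.4) and (3.1), so fixing it requires separate information about little strings that carry no fractional charge.

It would also be interesting to derive the wall condition from the geometry of instanton moduli spaces for an arbitrary group. This would extend section 3.5 to all instanton numbers.

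Finally, we have not treated $Sp(r)$ with non-zero discrete theta angle, which arises from the twist of the $A_{2r}$ theory. This would require a new rank one amplitude in place of (2.3).

## A Adding a box to the domain wall

Here we prove the statement used in section 4.3. The tool is the fundamental $qq$-character of Nekrasov, in its elliptic form [20].

We have $I_\nu=\sum e(\phi_s-\epsilon_+)-\sum e(\phi_s+\epsilon_+)$, where the first sum is over addable boxes and the second over removable boxes. Also $Y_\nu(x)/\theta(x)$ is elliptic.

If $\nu'$ is $\nu$ with the box $s$ added, then

$$E_{\nu'\nu'}-E_{\nu\nu}=e(\phi_s-\epsilon_+)I_\nu^*+e(-\phi_s-\epsilon_+)I_{\nu'}.$$

The two terms contain a zero weight with opposite signs. Applying $\Theta$, the sign from this pair cancels the sign from dualizing $I_\nu$, and we find

$$\frac{w^\kappa_{\nu'}}{w^\kappa_\nu}=\lim_{\phi\to\phi_s}\frac{\theta(m+\phi)\,Y_\kappa(m-\phi)}{Y_\nu(\epsilon_+-\phi)\,Y_{\nu'}(-\epsilon_+-\phi)}. \tag{A.1}$$

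Consider

$$X(\phi)=\frac1{\theta(-\epsilon_+-\phi)}\sum_\nu Q^{|\nu|}w_\nu^\kappa\left[Y_\nu(-\epsilon_+-\phi)-Q\,\frac{\theta(m+\phi)\,Y_\kappa(m-\phi)}{Y_\nu(\epsilon_+-\phi)}\right].$$

Each term is elliptic in $\phi$. By (A.1), the pole at $\phi_s$ of the first term for $\nu'$ cancels that of the second term for $\nu$. What remains are simple poles at $\phi=-\epsilon_+$ and at $\phi=m+\phi_b+\epsilon_+$, for the removable boxes $b$ of $\kappa$.

Adding a box $b$ to $\kappa$ multiplies $w^\kappa_\nu$ by $Y_\nu(-m-\phi_b)/\theta(-m-\phi_b)$, as one sees from (4.6). This has two consequences:

- For a removable box $b$, the residue of $X$ at $m+\phi_b+\epsilon_+$ is a multiple of $QB^{\kappa-b}$.
- For an addable box $b$, the second term vanishes at $\phi=m+\phi_b-\epsilon_+$, and the value of $X$ there is $B^{\kappa+b}$.

The residues of an elliptic function sum to zero, so the residue at $-\epsilon_+$ also lies in the span of the $QB^{\kappa-b}$. Modulo this span $X$ is constant. Hence all the $B^{\kappa+b}$ agree modulo this span.

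Any two diagrams of the same size are connected by moving one box at a time, so the statement follows.

## B Poles of the elliptic genera

We begin with a general observation. Let $\Phi$ be a meromorphic Jacobi form for $SL(2,\mathbb Z)$ whose denominator is a product of factors $\theta(k\epsilon_1+l\epsilon_2)$. If its $q$-coefficients have no poles, then $\Phi$ is holomorphic.

Indeed, a modular transformation moves any polar component $k\epsilon_1+l\epsilon_2=v_1+v_2\tau$ to one with $v_2=0$. Near a generic real point of that component, the $q$-expansion converges once the pole is cleared. The pole would then appear in some coefficient.

Now let $\kappa$ be the column of length $\ell$. Then

$$b_{j,\ell}\prod_{s\in\kappa}\theta(m+\phi_s)=\sum_{|\nu|=j}\frac{\Theta[uE_{\emptyset\nu}]\,\Theta[uE_{\nu\kappa}]}{\Theta[E_{\nu\nu}]}. \tag{B.1}$$

The characters in the numerator are fibers of vector bundles on $\mathrm{Hilb}^j(\mathbb C^2)$ [21], and $E_{\nu\nu}$ is the tangent space. So each $q$-coefficient is, up to a monomial, an equivariant Euler characteristic.

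The cohomology groups are finitely generated over the ring generated by the first $j$ power sums in each of the two coordinates. The denominators therefore divide $\prod_{k\le j}(1-t_1^k)(1-t_2^k)$. By the observation above, (B.1) becomes holomorphic on multiplication by $D_j=\prod_{k\le j}\theta(k\epsilon_1)\theta(k\epsilon_2)$.

The ratio $D_N/(D_jD_{N-j})$ is holomorphic, because $\lfloor j/k\rfloor+\lfloor (N-j)/k\rfloor\le\lfloor N/k\rfloor$. Induction in (2.4) then shows that $Z_\beta\prod_iD_{N_i}(n_i\tau)$ can have poles only at zeros of the factors $\theta(m+\tilde\phi_s;n_i\tau)$.

But $Z_\beta$ is even in $m$, by section 3.4 and (2.6). These divisors share no component with their images under $m\to-m$. So there are no such poles, which completes (I).

## C The BPS form

Write $t=t_2$. Let $\mathcal R$ be the ring of power series in $q$ whose coefficients are rational in $y,t_1,t$ and have no pole where $t$ is a root of unity. Call a series admissible if $(1-t)$ times its plethystic logarithm has coefficients in $\mathcal R$.

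We use the following case of [13, section 6.1]. Over any $\lambda$-ring, consider the series $\sum c_\gamma X^\gamma=\mathrm{PE}[g/(1-t)]$ for which $g$ has Laurent polynomial coefficients in $t$. This class is preserved when $c_\gamma$ is multiplied by $t^{b(\gamma,\gamma)}$, for any integer bilinear form $b$. We apply this over $\mathcal R$, treating $t$ as a new variable and identifying it with $t_2$ afterwards.

**Pochhammer factors.** Let $L$ be an integer linear form, and let $c$ be a monomial in $y^{\pm1},t_1^{\pm1},t^{\pm1},q$ that is not a power of $t$. Then multiplying $c_\gamma$ by $(c;t)_{L(\gamma)}^{\pm1}$ preserves admissibility.

To see this, first treat $c$ as a new series variable and write $(c;t)_L=(c;t)_\infty/(ct^L;t)_\infty$. The operation consists of two multiplications by admissible series with one bilinear twist in between. The resulting PL coefficients are rational in $c$, and their $c$-dependent denominators are products of factors $1-c^kt^l$ with $k\ge1$. These remain invertible in $\mathcal R$ when $c$ is specialized.

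**Domain walls.** Restrict $\nu$ to at most $k$ columns, of lengths $\nu_a$. This is exact through order $Q^k$. Put $d_a=\nu_a-\nu_{a+1}$. By (4.6),

$$w_\nu^\kappa=u^{-|\nu|}\,\mathrm{PE}\Big[-\frac{U+qU^*}{1-q}\Big].$$

Take $\kappa$ to be the column of length $\ell$. Then

$$I_\nu=t_1^k+(1-t_1)\sum_at_1^{a-1}t^{\nu_a},\qquad I_\kappa=t_1+(1-t_1)t^\ell .$$

Hence $(1-t)U$ is a fixed Laurent polynomial in $y,t_1,t,t^{d_a},t^\ell$. It vanishes when all $d_a=0$. The part of $U$ free of $y$ and $t_1$ is $-\sum_a\sum_{l=1}^{d_a}t^{-l}$.

It follows that $w_\nu^\kappa$ equals $\prod_au^{-ad_a}/(t^{-1};t^{-1})_{d_a}$ times Pochhammer factors of the above kind. Their lengths are linear in $d_a$ and $\ell$, and finitely many contribute at each order in $q$. Moreover $\sum_dX^d/(t^{-1};t^{-1})_d=\mathrm{PE}[X/(1-t^{-1})]$ is admissible.

Now let $H=\sum H_\gamma Q^\gamma$ be admissible and supported on charges with $\ell(\gamma)=-\langle\gamma,\alpha_i^\vee\rangle\ge0$. Multiply it by these $k$ series, insert the Pochhammer factors, and put $X_a=(Q_i/u)^a$. We conclude that

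$$Z'=\sum_\gamma H_\gamma Q^\gamma\sum_jb_{j,\ell(\gamma)}(n_i\tau)\,Q_i^j \tag{C.1}$$

is admissible. By (4.3) and (4.4), it satisfies all the relations (4.5) for the node $i$.

**Induction.** Multiply $Z$ by a neutral series so that $\mathrm{PL}[Z]$ has no neutral terms. This affects neither (4.5) nor the charged terms of $\mathrm{PL}[Z]$.

Suppose admissibility is known at all charges $\gamma<\beta$, with $\beta$ charged. Choose $i$ with $\langle\beta,\alpha_i^\vee\rangle\ge1$, and take

$$H=\mathrm{PE}\Big[\sum_{0<\gamma<\beta,\ \ell(\gamma)\ge0}\frac{h_\gamma Q^\gamma}{1-t}\Big].$$

We match $Z'$ to $Z$ in order of increasing height. At a charge with $\ell(\gamma)\ge0$ we do so by choosing $h_\gamma$. It lies in $\mathcal R$ because both series are admissible there. At a charge with $\ell(\gamma)<0$ the two series agree automatically, by (4.5). This includes $\beta$ itself, so $Z$ is admissible at $\beta$.

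By symmetry the same holds with $t_1$ and $t_2$ exchanged. By appendix B the only possible poles are at roots of unity in $t_1$ or $t_2$. So the charged coefficients of $(1-t_1)(1-t_2)\mathrm{PL}[Z]$ are Laurent polynomials.

Finally, every term in (2.3) has an iterated Laurent expansion with integer coefficients. Both (2.4) and PL preserve this property, which completes (II).
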